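\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{thm}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wgr}{\widetilde{\operatorname{gr}}\,}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\lD}{\operatorname{lev}_\Delta}
\newcommand{\lN}{\operatorname{lev}_\nabla}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sJ}{\mathcal J}
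\newcommand{\sK}{\mathcal K}
\newcommand{\sP}{\mathcal P}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\fW}{{}^{\mathrm f}W}
\newcommand{\Wf}{W_{\mathrm f}}
\newcommand{\Jan}{\Gamma_{\mathrm{Jan}}}
\newcommand{\wB}{\widetilde B}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[The Koszul property for arbitrary primes and weights]{The Koszul property and the Lusztig character formula for arbitrary primes and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the quasi-hereditary algebra attached to a finite ideal $\Gamma$ of dominant weights for a simple algebraic group in characteristic $p$. Parshall and Scott proved that $\gr B$ is Koszul when $p$ is large, $\Gamma$ consists of regular weights in a bounded region, and the Lusztig character formula holds. We prove, for every $p$ and every $\Gamma$, that the character formula holds on $\Gamma$ if and only if $B$ itself has a Koszul grading with a graded Kazhdan-Lusztig theory. This applies to singular weights and to all blocks of Schur algebras which satisfy the James conjecture. If $p>h$ and the character formula holds for restricted weights, we also show, for every $\Gamma$, that $B$ is standard Q-Koszul and isomorphic to its forced graded algebra. This proves two conjectures of Parshall and Scott for these primes.
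\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$, and let $h$ be its Coxeter number. A finite ideal $\Gamma$ of dominant weights determines a quasi-hereditary quotient $B=U_\Gamma$ of the distribution algebra of $G$. Its modules are the rational $G$-modules whose composition factors have highest weights in $\Gamma$. The Schur algebras are the best known examples.

In \cite[Thm.~7.3]{PS1}, Parshall and Scott used a Koszul subalgebra to pass from the parity condition (KL) to a stronger condition (SKL$'$), which implies that $\gr B=\bigoplus\rad^nB/\rad^{n+1}B$ is Koszul. (Both conditions are recalled in \S3.) Their main theorem in positive characteristic, \cite[Thm.~10.6]{PS1}, states that $\gr B$ is Koszul and has a graded Kazhdan-Lusztig theory. It assumes that $\Gamma$ consists of $p$-regular weights lying below restricted ones, that the Lusztig character formula (LCF) holds in the Jantzen region, and that $p\geq 2N(h-1)-1$, where $N\geq2$ bounds the global dimension of $B$. In \cite[Cor.~3.8]{PS2} they allowed odd $p\geq 2h-2$ and all $p$-regular weights in the Jantzen region; see also \cite{PS3}.

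The main result of this paper, Theorem \ref{main}, has no hypothesis on $p$ or on $\Gamma$. It states that the following are equivalent:
\begin{itemize}
\item[(1)] The LCF holds for every weight in $\Gamma$.
\item[(2)] $B$ satisfies (KL).
\item[(3)] $B$ satisfies (SKL$'$).
\item[(4)] $B$ itself has a Koszul grading, for which it has a graded Kazhdan-Lusztig theory.
\end{itemize}
Thus singular weights and primes $p<h$ are allowed, the conclusion includes an isomorphism $B\cong\gr B$, and the one remaining hypothesis is necessary. As consequences, we determine the radical series of singular Weyl modules in the Jantzen region whenever the LCF holds there (Corollary \ref{jantzen}), and we show that a block of a Schur algebra is Koszul whenever it satisfies the James conjecture (Corollary \ref{schur}). These answer, or make precise, questions raised in \cite[Rems.~8.6(c), 10.7]{PS1}.

For large $\Gamma$ the LCF fails, and Parshall and Scott replace $\gr B$ by a ``forced graded'' algebra $\wgr B$ built from the quantum group. For $p$-regular $\Gamma$ and odd $p\geq 2h-2$, they proved that $\wgr B$ is standard Q-Koszul if the LCF holds for restricted weights \cite[\S3]{PS2}. Theorem \ref{QKoszul} extends this to all $\Gamma$ and to $p>h$, and shows that $B\cong\wgr B$. It proves Conjectures I and II of \cite[\S7]{PS4} for these primes. We do not settle those conjectures for the remaining primes.

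No Koszul subalgebra is used. The ingredients are the following.
\begin{itemize}
\item[(i)] A theorem of Riche and Williamson \cite{RW} gives $B$ a $\Z$-grading, in which negative grades may occur.
\item[(ii)] For this grading, $\Ext^n$ between standard modules lives in grades at most $n$.
\item[(iii)] Given (ii), an elementary argument shows that either the ungraded character formula or the ungraded parity condition forces the grading to be Koszul.
\end{itemize}

We now describe the closest earlier work. For $p>h$, gradings were constructed on the principal block by Achar and Riche \cite{AR4}, and on some singular blocks by Achar, Cooney and Riche \cite{ACR}. For the principal block and $p>h$, Koszulity of $B$ can presumably be extracted from \cite{AR4}, and we claim no novelty in that case. For regular weights, the equivalence of (1) and (2) is in \cite[\S5]{CPS1}. The homotopy categories of \S4 are the mixed derived categories of \cite{AR2} and \cite{AMRW}. In that language (ii) says that standard objects are perverse, and our proof of it adapts \cite[\S4]{AR2}. Criteria for the Koszul and Q-Koszul properties of perverse sheaves on finite flag varieties are given in \cite{AR3}. The argument for pushing forward pure objects in Lemma \ref{tiltingpure} is modeled on \cite{BBM}. For quantum groups in characteristic $0$, Koszulity of singular blocks follows from \cite{SVV} when the Kazhdan-Lusztig functor is an equivalence (see \cite[\S6]{PS6}), and the analogue of formula (\ref{extformula}) is due to Ko \cite{Ko}.

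\vskip.2in
\begin{center}{\large\bf Part I: Theory}\end{center}

Part I, which consists of \S\S2--3, is purely algebraic. Throughout it, $B$ is a finite dimensional $\Z$-graded quasi-hereditary algebra (QHA) over $k$, with weight poset $\Gamma$. In \S2 we compare grades with cohomological degrees in the derived category of $B$. In \S3 we use this comparison to characterize the Koszul property.

\section{Preliminaries on gradings}

We assume that each irreducible module $L(\lambda)$ is a graded module concentrated in grade $0$. The projective, standard and costandard modules are graded so that the maps $P(\lambda)\to\Delta(\lambda)\to L(\lambda)\to\nabla(\lambda)$ preserve grades. Put $M\sh r_i=M_{i-r}$, let $\sD=D^b(B\text{--grmod})$, and write $\ext^n(M,N)=\Hom_\sD(M,N[n])$. A \emph{shift} of $M$ is an object $M\sh m[n]$. We have
\begin{equation}\label{orth}
\dim\ext^n(\Delta(\lambda),\nabla(\mu)\sh m)=\delta_{\lambda,\mu}\delta_{m,0}\delta_{n,0}.
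\end{equation}
For an ideal $\Theta\subseteq\Gamma$, the shifts of the $\Delta(\lambda)$, $\lambda\in\Theta$, generate the same triangulated subcategory $\sD_\Theta$ as the shifts of the $\nabla(\lambda)$, $\lambda\in\Theta$. Also $\sD_\Gamma=\sD$, and the cone of $\Delta(\lambda)\to\nabla(\lambda)$ lies in $\sD_{\{\mu<\lambda\}}$. The following well known lemma (cf.\ \cite[\S2]{CPS1}) uses only these properties. It has an evident ungraded version.

\begin{lem}\label{filtration}
Every $M\in\sD$ is an iterated extension of objects $\Delta(\lambda)\sh m[n]$, each occurring $\dim\Hom_\sD(M,\nabla(\lambda)\sh m[n])$ times. Dually, $M$ is an iterated extension of objects $\nabla(\lambda)\sh m[n]$, each occurring $\dim\Hom_\sD(\Delta(\lambda)\sh m[n],M)$ times.
\end{lem}

\begin{proof}
Let $M\in\sD_\Theta$, and let $\lambda$ be maximal in $\Theta$. The shifts of $\Delta(\lambda)$ have no nonzero maps to $\sD_{\Theta\setminus\{\lambda\}}$, and the only maps among them are scalar endomorphisms. Hence there is a triangle $M'\to M\to M''\to$ in which $M'$ is a direct sum of shifts of $\Delta(\lambda)$ and $M''\in\sD_{\Theta\setminus\{\lambda\}}$. By (\ref{orth}), maps from $M$ to shifts of $\nabla(\mu)$ identify with maps from $M'$ if $\mu=\lambda$, and with maps from $M''$ otherwise. Now use induction on $|\Theta|$.
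\end{proof}

Call $m-n$ the \emph{level} of $\Delta(\lambda)\sh m[n]$ and of $\nabla(\lambda)\sh m[n]$. Put
\begin{align*}
\lD M&=\{m-n\mid \Hom_\sD(M,\nabla(\lambda)\sh m[n])\neq0\text{ for some }\lambda\},\\
\lN M&=\{m-n\mid \Hom_\sD(\Delta(\lambda)\sh m[n],M)\neq0\text{ for some }\lambda\}.
\end{align*}
These are the sets of levels in the two descriptions of $M$ in Lemma \ref{filtration}. We call $M$ \emph{pure} if both are contained in $\{0\}$.

\begin{hyp}\label{hyp}
There is a function $l:\Gamma\to\Z$, and the following hold.
\begin{enumerate}
\item If $\ext^n(\Delta(\lambda),\Delta(\mu)\sh m)\neq0$, then $m\leq n$.
\item $B\text{--grmod}$ has a duality $\mathfrak d$ with $\mathfrak d(L(\lambda)\sh m)\cong L(\lambda)\sh{-m}$ for all $\lambda,m$.
\item $B\text{--grmod}$ is the direct sum of two subcategories, containing the $L(\lambda)\sh m$ with $l(\lambda)+m$ even and odd, respectively.
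\end{enumerate}
\end{hyp}

The duality interchanges $\Delta(\lambda)\sh m[n]$ and $\nabla(\lambda)\sh{-m}[-n]$, so $\lN\mathfrak dM=-\lD M$.

\begin{lem}\label{purity}
Assume Hypothesis \ref{hyp}, and let $M,N\in\sD$.

(a) If $\lD M\subseteq\Z_{\geq0}$, then $\lN M\subseteq\Z_{\geq0}$. If $\lN M\subseteq\Z_{\leq0}$, then $\lD M\subseteq\Z_{\leq0}$. Hence $M$ is pure if $\lD M\subseteq\Z_{\geq0}$ and $\lN M\subseteq\Z_{\leq0}$.

(b) If $\lD M\subseteq\{0\}$ and $\lN N\subseteq\{0\}$, then $\ext^n(M,N\sh m)=0$ for $m\neq n$.

(c) If $M$ is indecomposable, $\lD M\cup\lN M\subseteq2\Z$, and $0\in\lD M$, then $M$ is pure.
\end{lem}

\begin{proof}
Hypothesis \ref{hyp}(1) says that $\lN\Delta(\mu)\subseteq\Z_{\geq0}$. Dually, $\lD\nabla(\mu)\subseteq\Z_{\leq0}$. So (a) follows from Lemma \ref{filtration}. Part (b) is immediate from the same lemma.

For (c), put $\sD^{\leq0}=\{X\mid\lD X\subseteq\Z_{\leq0}\}$ and $\sD^{\geq0}=\{X\mid\lN X\subseteq\Z_{\geq0}\}$. This is a bounded t-structure on $\sD$. Indeed, each quotient $\sD_\Theta/\sD_{\Theta\setminus\{\lambda\}}$ is equivalent to $D^b(k\text{--grmod})$, which has a t-structure with heart generated by the objects $k\sh m[m]$, and ours is glued from these \cite[Thm.~1.4.10]{BBD}. Let $H^j$ be its cohomology functors.

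By (a), the standard and costandard objects of level $0$ lie in the heart. Now $M$ is an iterated extension of objects $X[-j]$, with $X$ standard of level $0$ and $j$ even. The long exact sequences show that $H^j(M)=0$ for odd $j$, and that $H^j(M)$ is an iterated extension of standard objects of level $0$ for even $j$. The same holds with costandard objects. So each $H^j(M)$ is pure. By (b), $\Hom_\sD(H^i(M),H^j(M)[r])=0$ for $r\neq0$. The truncation triangles therefore split, and $M\cong\bigoplus_jH^j(M)[-j]$. Only one summand is nonzero, and it has $j=0$ because $0\in\lD M$.
\end{proof}

\section{Koszul structures on $B$}

We recall three conditions from \cite[\S4]{PS1}. Condition (SKL$'$) requires that
$$\Ext^n_B(\rad^i\Delta(\lambda),L(\mu))\neq0\implies n\equiv l(\lambda)-l(\mu)+i\pmod 2,$$
together with the dual statement for the socle series of $\nabla(\lambda)$. Condition (KL) is the case $i=0$. Neither involves a grading. A positively graded QHA has a \emph{graded Kazhdan-Lusztig theory} if $\ext^n(\Delta(\lambda),L(\mu)\sh m)$ and $\ext^n(L(\mu),\nabla(\lambda)\sh m)$ vanish unless $m=n\equiv l(\lambda)-l(\mu)$ mod $2$.

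Assume Hypothesis \ref{hyp}. The Grothendieck group of $B$--grmod is a free $\Z[v,v^{-1}]$-module, with $v[M]=[M\sh1]$. The duality induces an antilinear ``bar'' involution, which is unitriangular on the basis $[\Delta(\lambda)]$. As in \cite{KL}, there is a unique bar-invariant element
$$c_\lambda\in[\Delta(\lambda)]+\sum_{\mu<\lambda}v\Z[v]\,[\Delta(\mu)].$$

\begin{thm}\label{abstractthm}
Assume Hypothesis \ref{hyp}. The following are equivalent.
\begin{itemize}
\item[(a)] For every $\lambda$, the classes $[L(\lambda)]$ and $c_\lambda$ agree at $v=1$.
\item[(b)] $B$ is positively graded and $B_0$ is semisimple.
\item[(c)] Every $L(\lambda)$ is pure.
\item[(d)] $B$ satisfies {\rm(SKL$'$)}.
\item[(e)] $B$ satisfies {\rm(KL)}.
\end{itemize}
When they hold, $B$ is Koszul, it has a graded Kazhdan-Lusztig theory, and $[L(\lambda)]=c_\lambda$ for all $\lambda$.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). We show that $[L(\lambda)]=c_\lambda$ by induction on $\lambda$. Write
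$$c_\lambda=[L(\lambda)]+\sum_{\mu<\lambda}a_\mu[L(\mu)],\qquad[\Delta(\lambda)]=c_\lambda+\sum_{\mu<\lambda}b_\mu c_\mu.$$
Then $a_\mu(v)=a_\mu(v^{-1})$, $a_\mu(1)=0$, and $b_\mu\in v\Z[v]$. By induction, $a_\mu+b_\mu$ is the graded multiplicity of $L(\mu)$ in $\Delta(\lambda)$. So the coefficient of $v^i$ in $a_\mu$ is non-negative for $i\leq0$, and by symmetry for all $i$. Since $a_\mu(1)=0$, we get $a_\mu=0$.

It follows that $\rad\Delta(\lambda)$ lives in positive grades. By reciprocity and duality, $(P(\mu):\Delta(\lambda)\sh m)=[\Delta(\lambda):L(\mu)\sh m]$. Hence $\rad P(\mu)$ lives in positive grades, which is (b).

(b)$\Rightarrow$(c). The $n$th term of the minimal projective resolution of $L(\lambda)$ lives in grades $\geq n$, while $\nabla(\mu)\sh m$ lives in grades $\leq m$. Thus $\lD L(\lambda)\subseteq\Z_{\geq0}$. By duality, $\lN L(\lambda)\subseteq\Z_{\leq0}$. Apply Lemma \ref{purity}(a).

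(c)$\Rightarrow$(a). By Lemma \ref{filtration} and purity,
\begin{equation}\label{euler}
[L(\lambda)]=\sum_{\mu\leq\lambda}\sum_{n\geq0}(-v)^n\dim\Ext^n_B(L(\lambda),\nabla(\mu))\,[\Delta(\mu)].
\end{equation}
The terms with $n=0$ contribute $[\Delta(\lambda)]$, and $[L(\lambda)]$ is bar-invariant. So $[L(\lambda)]=c_\lambda$.

Under (a)--(c), the algebra $B$ is Koszul by Lemma \ref{purity}(b). It has a graded Kazhdan-Lusztig theory by (c) and Hypothesis \ref{hyp}(3).

(c)$\Rightarrow$(d). Put $\Delta=\Delta(\lambda)$ and $L=L(\mu)$. As $B$ is Koszul, $\rad^i\Delta=\Delta_{\geq i}$. Suppose that the middle term of the exact sequence
$$\ext^n(\Delta,L\sh m)\to\ext^n(\Delta_{\geq i},L\sh m)\to\ext^{n+1}(\Delta/\Delta_{\geq i},L\sh m)$$
is nonzero. Then $m\geq n+i$ by (b). The outer terms vanish for $m>n+i$, so $m=n+i$. By Hypothesis \ref{hyp}(3), $m\equiv l(\lambda)-l(\mu)$. The other half of (SKL$'$) follows by duality.

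(d)$\Rightarrow$(e) is trivial.

(e)$\Rightarrow$(c). If $\ext^n(L(\lambda),\nabla(\mu)\sh m)\neq0$, then $n\equiv l(\lambda)-l(\mu)\equiv m$, by (KL) and Hypothesis \ref{hyp}(3). So $\lD L(\lambda)\subseteq2\Z$, and dually $\lN L(\lambda)\subseteq 2\Z$. Apply Lemma \ref{purity}(c).
\end{proof}

\vskip.2in
\begin{center}{\large\bf Part II: Applications}\end{center}

In \S4 we verify Hypothesis \ref{hyp} for all the algebras $U_\Gamma$. The main theorem is proved in \S5, and \S6 treats ideals on which the LCF need not hold.

Let $\Phi$ be the root system of $G$, and let $X^+$ be the set of dominant weights, with the dominance order. Let $W=\Wf\ltimes p\Z\Phi$ be the affine Weyl group. Its Coxeter generators $S$ are the reflections in the walls of the bottom dominant alcove $C$. Let $l$ be the length function, and let $w_0$ be the longest element of $\Wf$. For $J\subsetneq S$, let $\fW$ and $W^J$ be the sets of $w$ which are minimal in $\Wf w$ and in $wW_J$, respectively. Put
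$$W^{(J)}=\{x\in W^J\mid xW_J\subseteq\fW\}=\{x\in\fW\mid w_0x\in W^J\}.$$
Fix a weight $\omega\in\overline C$, with stabilizer $W_J$ for the dot action. Then $x\mapsto x\cdot\omega$ is a bijection from $W^{(J)}$ onto $X^+_\omega=X^+\cap W\cdot\omega$, and $x\cdot\omega$ lies in the upper closure of $x\cdot C$. If $y\leq x$ in the Bruhat order on $W^{(J)}$, then $y\cdot\omega\leq x\cdot\omega$. Put $l(x\cdot\omega)=l(x)$. This differs by a constant from the length function of \cite{PS1}.

By the linkage principle, $U_\Gamma$ is the product of the algebras attached to the sets $\Gamma\cap X^+_\omega$. So from now on $\Gamma$ is a finite non-empty ideal in $X^+_\omega$.

\section{A grading on $U_\Gamma$}

Let $H$ be the Langlands dual group of $G$, over an algebraically closed field of positive characteristic different from $p$. For any $J\subsetneq S$, let $\Fl_J$ be the neutral component of the corresponding partial affine flag variety of $H$. We use Iwahori-Whittaker \'etale complexes on $\Fl_J$, as in \cite{RW}, with scalars extended to $k$. Their cohomological shift is written $\{1\}$. We need three standard facts; see \cite{JMW}, \cite[Appendix A]{ACR} and \cite[\S4]{AR2}.

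\begin{itemize}
\item[(G1)] The orbits which carry a nonzero Iwahori-Whittaker local system are affine spaces $X_x$ of dimension $l(w_0)+l(x)$, for $x\in W^{(J)}$. Their closure order is the Bruhat order. Let $\sJ_{x!}$ and $\sJ_{x*}$ be the $!$- and $*$-extensions of the rank one local system on $X_x$, shifted by $\dim X_x$. The category $\sP_J$ of parity complexes is Krull-Schmidt. Its indecomposable objects are the $\sE_x\{n\}$, where $\sE_x$ is supported on $\overline{X_x}$ and extends the same shifted local system. There are no nonzero maps from a $*$-even complex to a $!$-odd one.

\item[(G2)] Let $\pi=\pi_J:\Fl_\emptyset\to\Fl_J$ be the projection. The functors $\pi_*=\pi_!$, $\pi^*$ and $\pi^!$ preserve parity complexes. Let $w=xu\in\fW$, with $x\in W^J$ and $u\in W_J$. If $x\in W^{(J)}$, then $\pi_*\sJ_{w!}\cong\sJ_{x!}\{-l(u)\}$ and $\pi_*\sJ_{w*}\cong\sJ_{x*}\{l(u)\}$. Otherwise both vanish.

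\item[(G3)] Iwahori-equivariant parity complexes on $\Fl_\emptyset$ act on $\sP_\emptyset$ on the right by convolution $\star$. Let $\delta$ be the unit. For $s\in S$, let $\mathcal B_s$ be the constant sheaf on the corresponding line $\mathbb P^1$, shifted by $1$. Then $(-)\star\mathcal B_s\cong\pi_{\{s\}}^*\pi_{\{s\}*}\{1\}$, and the adjunction maps come from maps $\delta\{-1\}\to\mathcal B_s\to\delta\{1\}$. Form the complexes
$$D_s=(\mathcal B_s\to\delta\{1\}),\qquad N_s=(\delta\{-1\}\to\mathcal B_s),$$
with $\mathcal B_s$ in degree $0$. In the homotopy category they are mutually inverse and satisfy the braid relations. Thus reduced expressions define objects $D_w$ and $N_w$ for all $w\in W$.
\end{itemize}

The link with $G$ is the following theorem, valid for all $p$ and all $\omega$. Here $T(\lambda)$ is the indecomposable tilting module of highest weight $\lambda$.

\begin{thm}[Riche-Williamson {\cite[Thms.~1.2, 1.4 and \S8]{RW}}]\label{RWthm}
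Let $\omega\in\overline C$ be a weight with stabilizer $W_J$. There are isomorphisms, compatible with composition,
$$\Hom_G(T(x\cdot\omega),T(y\cdot\omega))\cong\bigoplus_{n\in\Z}\Hom_{\sP_J}(\sE_x,\sE_y\{n\}),\qquad x,y\in W^{(J)}.$$
\end{thm}

In \cite{RW} both sides are identified with morphism spaces in a Smith category, by maps induced by functors. This gives the compatibility with composition.

For any $J\subsetneq S$, put $\sK_J=K^b(\sP_J)$. Write $[1]$ for the shift of complexes, and put $\sh1=\{-1\}$.

\begin{lem}\label{standard}
For $x\in W^{(J)}$ there is a complex $\Delta_x=(\sE_x\to\sE^1\to\sE^2\to\cdots)$ in $\sK_J$, beginning in degree $0$, such that $\Hom(\Delta_x,-)$ is a resolution of the functor $\Hom(\sJ_{x!},-)$ on $\sP_J$. Each $\sE^i$ is a sum of objects $\sE_y\{n\}$ with $y<x$. Dually, there is a complex $\nabla_x=(\cdots\to\sE^{-1}\to\sE_x)$ resolving $\Hom(-,\sJ_{x*})$. These objects satisfy (\ref{orth}). In the notation of {\rm(G2)},
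\begin{equation}\label{push}
\pi_*\Delta_w\cong\Delta_x\sh{l(u)},\qquad\pi_*\nabla_w\cong\nabla_x\sh{-l(u)}
\end{equation}
if $x\in W^{(J)}$, and both vanish otherwise.
\end{lem}

\begin{proof}
By (G1), a triangle of $*$-even complexes gives a short exact sequence of functors on $\sP_J$, and so does a triangle of $*$-odd ones. This applies to $\sJ_{x!}\to\sE_x\to\sF\to$, where $\sF$ is the restriction of $\sE_x$ to the boundary of $X_x$. It also applies to the triangles which build $\sF$ from objects $\sJ_{y!}\{n\}$, $y<x$. Representable functors are projective, so induction and the horseshoe lemma give $\Delta_x$. It is unique up to homotopy. The construction of $\nabla_x$ is dual.

By supports, $\Delta_x$ has no nonzero maps to shifts of $\sE_y$ unless $x\leq y$, and dually for $\nabla_x$. So maps from $\Delta_x$ to shifts of $\nabla_y$ vanish unless $x=y$. If $x=y$, only the term $\sE_x$ of $\nabla_x$ contributes, and (\ref{orth}) follows.

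By adjunction, $\pi_*\Delta_w$ resolves $\Hom(\pi_!\sJ_{w!},-)$, and similarly for $\pi_*\nabla_w$. Thus (\ref{push}) follows from (G2) and uniqueness.
\end{proof}

In particular, Lemma \ref{filtration} applies in every $\sK_J$. Note that $\Delta_e=\nabla_e=\sE_e$ in $\sK_\emptyset$.

\begin{lem}\label{convolution}
(a) If $s\in J$ and $M\in\sK_\emptyset$, then $\pi_*(M\star D_s)\cong\pi_*M\sh1$.

(b) If $t\in\Wf$ and $w\in\fW$, then
$$\sE_e\star D_{tw}\cong\Delta_w\sh{-l(t)}[-l(t)],\qquad\sE_e\star N_{tw}\cong\nabla_w\sh{l(t)}[l(t)].$$
\end{lem}

\begin{proof}
(a) The map $\pi$ contracts the support of $\mathcal B_s$ to a point. So $\pi_*\mathcal B_s\to\pi_*\delta\{1\}$ is a split surjection with kernel $\pi_*\delta\{-1\}$. Hence $\pi_*(M\star D_s)\cong M\star\pi_*D_s\cong\pi_*M\{-1\}$.

(b) If $s\in S\cap\Wf$, then $\sE_e\star\mathcal B_s=0$ by (G2). This reduces us to the case $t=e$. By induction, it suffices to prove that $\Delta_w\star D_s\cong\Delta_{ws}$ when $w<ws$ both lie in $\fW$; the argument for $\nabla_w\star N_s$ is dual.

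Take $\pi=\pi_{\{s\}}$. There is a triangle
$$\Delta_w\star D_s\longrightarrow\pi^*\pi_*\Delta_w\{1\}\overset\varepsilon\longrightarrow\Delta_w\{1\}\longrightarrow.$$
By adjunction and (\ref{push}), the middle term has nonzero maps to exactly two shifted costandard objects, namely $\nabla_{ws}$ and $\nabla_w\{1\}$. Both spaces of maps have dimension $1$.

Let $f:\Delta_w\to\nabla_w$ be nonzero. Its cone is built from shifts of the $\sE_y$ with $y<w$, and the images of these under $\pi_*$ vanish on the orbit $X_w\subset\Fl_{\{s\}}$. So $\pi_*\nabla_w$ is not a summand of the cone of $\pi_*f$. Thus $\pi_*f\neq0$, that is, $f\{1\}\circ\varepsilon\neq0$. It follows that $\nabla_{ws}$ is the only shifted costandard object receiving a nonzero map from $\Delta_w\star D_s$, and this map is unique up to a scalar. Lemma \ref{filtration} gives the result.
\end{proof}

For $b$ in the homotopy category of equivariant parity complexes, put
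$$\Psi(b)=\pi_{J*}(\sE_e\star b)\in\sK_J.$$

\begin{prop}\label{perverse}
If $x,y\in W^{(J)}$ and $m>n$, then $\Hom_{\sK_J}(\Delta_y,\Delta_x\sh m[n])=0$.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the class of $M\in\sK_J$ with $\lN M\subseteq\Z_{\geq0}$. It is closed under extensions and under the functors $\sh1$, $\sh1[1]$ and $\sh{-1}[-1]$. We claim that $\Psi(b\star N_z)\in\mathcal N$ whenever $z\in W^J$ and $b=D_{s_1}\star\cdots\star D_{s_r}$. The proposition is the case $z=e$, $b=D_x$, because $\Psi(D_x)\cong\Delta_x$.

We use induction on $r$. For $r=0$, write $z=tw$ with $t\in\Wf$ and $w\in\fW$. Then $w\in W^J$. By Lemma \ref{convolution}(b) and (\ref{push}), $\Psi(N_z)$ is $\nabla_w\sh{l(t)}[l(t)]$ or $0$. So it lies in $\mathcal N$.

Now let $b=b'\star D_s$. By Deodhar's lemma there are three cases.

If $sz<z$, then $sz\in W^J$ and $D_s\star N_z\cong N_{sz}$. The claim follows by induction.

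Suppose that $sz>z$ and $sz\in W^J$. The object $D_s$ is an extension of $\mathcal B_s$ and $\delta\sh{-1}[-1]$, and $\mathcal B_s$ is an extension of $N_s$ and $\delta\sh1$. Therefore $\Psi(b\star N_z)$ is an iterated extension of
$$\Psi(b'\star N_{sz}),\qquad\Psi(b'\star N_z)\sh1,\qquad\Psi(b'\star N_z)\sh{-1}[-1],$$
all of which lie in $\mathcal N$.

Finally, suppose that $sz=zs'>z$ with $s'\in J$. Then $N_s\star N_z\cong N_z\star N_{s'}$, so $D_s\star N_z\cong N_z\star D_{s'}$. By Lemma \ref{convolution}(a), $\Psi(b\star N_z)\cong\Psi(b'\star N_z)\sh1\in\mathcal N$.
\end{proof}

\begin{thm}\label{grading}
The algebra $B=U_\Gamma$ has a $\Z$-grading which satisfies Hypothesis \ref{hyp}. The category $D^b(B\text{--grmod})$ identifies with the triangulated subcategory of $\sK_J$ generated by the $\sE_x\sh m$ with $x\cdot\omega\in\Gamma$. Under this identification, $\Delta(x\cdot\omega)=\Delta_x$ and $\nabla(x\cdot\omega)=\nabla_x$.
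\end{thm}

\begin{proof}
Theorem \ref{RWthm} grades the Ringel dual $R=\End_G(\bigoplus_{\lambda\in\Gamma}T(\lambda))$ of $B$. The tilting $R$-modules can be graded, since Ringel's construction by universal extensions can be carried out with graded modules. Taking the Ringel dual again, we obtain a grading on $B$ for which the graded tilting modules form the additive category generated by the $\sE_x\sh m$, $x\cdot\omega\in\Gamma$. After shifting the indecomposable summands of a projective generator, we may assume that the irreducible modules are concentrated in grade $0$, and that $L(x\cdot\omega)$ occurs in $\sE_x$ in grade $0$.

The bounded derived category of a graded QHA is the homotopy category of its graded tilting modules. This gives the identification. The object $\Delta(\lambda)$ is determined by two properties: it maps to $T(\lambda)$ with cone in $\sD_{\{\mu<\lambda\}}$, and it has no nonzero maps to that subcategory. Hence $\Delta(x\cdot\omega)=\Delta_x$, and dually.

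Condition (1) of Hypothesis \ref{hyp} is Proposition \ref{perverse}. By (G1), $\sK_J$ is the direct sum of the subcategories generated by the $\sE_x\sh m$ with $l(x)+m$ even and odd. This gives (3).

For (2), note that Verdier duality inverts the Whittaker character. The group $H$ is adjoint, so its maximal torus has an element on which all simple roots take the value $-1$. Translation by this element preserves the orbits and also inverts the character. The composite is a duality $\mathfrak d$ of $\sP_J$ which sends $\sE_x\{n\}$ to $\sE_x\{-n\}$. Its extension to $\sK_J$ interchanges $\Delta_x$ and $\nabla_x$. Projective modules have $\Delta$-filtrations and injective modules have $\nabla$-filtrations. So $B$--grmod consists of the objects $M$ such that $\ext^n(\Delta_x\sh m,M)=0=\ext^n(M,\nabla_x\sh m)$ for all $n<0$ and all $x,m$. Hence $\mathfrak d$ preserves $B$--grmod. It fixes $L(x\cdot\omega)$, which is the image of $\Delta_x\to\nabla_x$.
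\end{proof}

\section{The Koszul property and the character formula}

Let $P_{y,x}$ denote the Kazhdan-Lusztig polynomials of $W$. For $x,y\in W^{(J)}$, put
$$p^J_{y,x}(v)=v^{l(x)-l(y)}\sum_{u\in W_J}(-1)^{l(u)}P_{w_0yu,w_0x}(v^{-2}).$$
We say that the LCF holds for $x\cdot\omega$ if
$$\ch L(x\cdot\omega)=\sum_{y\in W^{(J)}}p^J_{y,x}(-1)\ch\Delta(y\cdot\omega).$$
This is the usual formulation for possibly singular weights \cite[\S2]{PS5}, and it makes sense for every $p$. Let $(q_{y,x}(v))_{y,x\in\fW}$ be the inverse of the unitriangular matrix $(p^\emptyset_{y,x}(-v))_{y,x\in\fW}$. Up to normalization, the $q_{y,x}$ are the inverse Kazhdan-Lusztig polynomials.

\begin{lem}\label{canonical}
For $x\in W^{(J)}$, write $c_x=c_{x\cdot\omega}$. Then
$$c_x=\sum_{y\in W^{(J)}}p^J_{y,x}(-v)[\Delta_y],\qquad[\Delta_x]=\sum_{y\in W^{(J)}}q_{y,x}(v)\,c_y.$$
\end{lem}

\begin{proof}
Consider the Hecke algebra of $W$, with standard basis $d_z$ and relations $d_s-d_s^{-1}=v-v^{-1}$. By \cite{KL}, the element
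$$C_w=\sum_z(-v)^{l(w)-l(z)}P_{z,w}(v^{-2})\,d_z$$
is bar-invariant, and $C_wd_s=-v^{-1}C_w$ if $ws<w$.

We have $[D_s]-[N_s]=(v-v^{-1})[\delta]$. So (G3) gives a $\Z[v,v^{-1}]$-linear map $\psi$ from the Hecke algebra to $K_0(\sK_J)$ with $\psi(d_z)=[\Psi(D_z)]$ and $\psi(\overline{d_z})=[\Psi(N_z)]$. By Lemma \ref{convolution}(b) and (\ref{push}), $\mathfrak d\Psi(D_z)\cong\Psi(N_z)$. Thus $\psi$ commutes with the bar involutions.

For any $x\in\fW$, put $c'_x=\sum_{w\in\fW}p^\emptyset_{w,x}(-v)[\pi_*\Delta_w]$. Since $P_{tw,w_0x}=P_{w_0w,w_0x}$ for $t\in\Wf$, Lemma \ref{convolution}(b) gives
$$\psi(C_{w_0x})=\xi\,c'_x,\qquad\text{where }\xi=(-1)^{l(w_0)}\sum_{t\in\Wf}v^{l(w_0)-2l(t)}.$$
As $\xi$ is nonzero and bar-invariant, $c'_x$ is bar-invariant.

Suppose that $x\in W^{(J)}$. By (\ref{push}), $c'_x=\sum_yp^J_{y,x}(-v)[\Delta_y]$. Also $p^\emptyset_{w,x}\in v\Z[v]$ for $w\neq x$. Hence $c'_x=c_x$, which is the first formula.

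Suppose that $x\notin W^{(J)}$. Then $w_0xs<w_0x$ for some $s\in J$. By Lemma \ref{convolution}(a),
$$v\,\psi(C_{w_0x})=\psi(C_{w_0x}d_s)=-v^{-1}\psi(C_{w_0x}),$$
so $c'_x=0$. The second formula now follows from the identity $[\pi_*\Delta_x]=\sum_{y\in\fW}q_{y,x}c'_y$.
\end{proof}

\begin{thm}\label{main}
Let $p$ be any prime, let $\omega\in\overline C$ be any weight, and let $\Gamma$ be a finite non-empty ideal in $X^+_\omega$. For $B=U_\Gamma$, the following are equivalent.
\begin{enumerate}
\item The LCF holds for every $\lambda\in\Gamma$.
\item $B$ satisfies {\rm(KL)} with respect to $l$.
\item $B$ satisfies {\rm(SKL$'$)} with respect to $l$.
\item $B$ has a Koszul grading for which it has a graded Kazhdan-Lusztig theory with respect to $l$.
\end{enumerate}
When they hold, $B\cong\gr B$. Moreover, for $x,y\in W^{(J)}$ with $x\cdot\omega,\,y\cdot\omega\in\Gamma$,
\begin{align}
\sum_n\dim\Ext^n_G(L(x\cdot\omega),\nabla(y\cdot\omega))\,v^n&=p^J_{y,x}(v),\label{extformula}\\
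\sum_n[\rad^n\Delta(x\cdot\omega)/\rad^{n+1}\Delta(x\cdot\omega):L(y\cdot\omega)]\,v^n&=q_{y,x}(v).\label{layers}
\end{align}
\end{thm}

\begin{proof}
Give $B$ the grading of Theorem \ref{grading}. By Lemma \ref{canonical}, (1) is condition (a) of Theorem \ref{abstractthm}. So (1), (2) and (3) are equivalent, and they imply (4). Clearly (4) implies (2).

A Koszul algebra is generated in grades $0$ and $1$, and is semisimple in grade $0$. Hence $B\cong\gr B$ and $\rad^n\Delta(\lambda)=\Delta(\lambda)_{\geq n}$. The two formulas follow from the equality $[L(\lambda)]=c_\lambda$, from (\ref{euler}), and from Lemma \ref{canonical}.
\end{proof}

Let $\Jan=\{\lambda\in X^+\mid(\lambda+\rho,\alpha_0^\vee)\leq p(p-h+2)\}$ be the Jantzen region, where $\alpha_0$ is the maximal short root. For $p\geq h$, let $T_0^\omega$ be the translation functor from the linkage class of $0$ to that of $\omega$. It is exact. For $w\in\fW$, it sends $\Delta(w\cdot0)$ to $\Delta(w\cdot\omega)$ if $w\cdot\omega$ is dominant, and to $0$ otherwise. It sends $L(w\cdot0)$ to $L(w\cdot\omega)$ if $w\in W^{(J)}$, and to $0$ otherwise \cite[II.7.11, II.7.15]{Jan}.

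\begin{cor}\label{jantzen}
Assume that $p\geq h$ and that the LCF holds for the $p$-regular weights in $\Jan$. Then all the conclusions of Theorem \ref{main} hold for every $\Gamma\subseteq\Jan$, regular or singular. If $x,y\in W^{(J)}$ and $x\cdot\omega,\,y\cdot\omega\in\Jan$, then $T_0^\omega\rad^n\Delta(x\cdot0)=\rad^n\Delta(x\cdot\omega)$ for all $n$, and
$$\dim\Ext^1_G(L(x\cdot\omega),L(y\cdot\omega))=\dim\Ext^1_G(L(x\cdot0),L(y\cdot0)).$$
\end{cor}

\begin{proof}
If $x\cdot\omega\in\Jan$, then $x\cdot0\in\Jan$, because $x\cdot\omega$ lies in the upper closure of $x\cdot C$. Applying $T_0^\omega$ to the LCF for $x\cdot0$ gives the LCF for $x\cdot\omega$. So Theorem \ref{main} applies.

The modules $T_0^\omega\rad^n\Delta(x\cdot0)$ filter $\Delta(x\cdot\omega)$ with completely reducible sections. Hence they contain the modules $\rad^n\Delta(x\cdot\omega)$. The dimensions agree, since the right side of (\ref{layers}) does not depend on $\omega$. Both $\Ext^1$-dimensions equal the coefficient of $v$ in $q_{y,x}+q_{x,y}$, by (\ref{layers}) and \cite[II.2.14]{Jan}.
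\end{proof}

Now consider a Schur algebra $S(n,r)$ over $k$, with $n\geq2$. Let $b$ be its direct factor indexed by the partitions with a given $p$-core. Let $b_q$ be the corresponding factor of the $q$-Schur algebra over $\mathbb C$, where $q$ is a primitive $p$th root of unity. The James conjecture predicts that $b$ and $b_q$ have the same decomposition matrix when the $p$-weight of $b$ is less than $p$. It is false in general \cite{W}.

\begin{cor}\label{schur}
For all $n,r,p$, the algebra $b$ has a Koszul grading with a graded Kazhdan-Lusztig theory (with respect to $l$) if and only if $b$ and $b_q$ have the same decomposition matrix. In particular, $b$ is Koszul if its $p$-weight is at most $\min(4,p-1)$.
\end{cor}

\begin{proof}
We have $b\cong U_\Gamma$ for $G=SL_n$ and an ideal $\Gamma$ in one linkage class. The irreducible characters of $b_q$ are given by the LCF, for every order of $q$; see \cite{VV} and \cite[\S\S2, 6]{PS6}. So equality of the decomposition matrices is condition (1) of Theorem \ref{main}. For $n\geq r$, the James conjecture holds in weights at most $4$, by \cite{Low} and the earlier results recalled there. The decomposition matrices for $n<r$ are submatrices of those for $n=r$.
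\end{proof}

\begin{rems}
(a) Corollary \ref{schur} determines exactly when the characteristic $p$ analogue of \cite[Thm.~9.1]{PS1}, proposed in \cite[Rem.~10.7(c)]{PS1}, is valid. The last assertion of Corollary \ref{jantzen} is the equality of $\Ext^1$-groups conjectured by Lin (see \cite[Rem.~8.6(c)]{PS1}), in the range considered there.

(b) The parity requirement in Theorem \ref{main}(4) cannot be dropped. Take $G=SL_2$ and $\Gamma=\{p-1+p\nu\mid\nu=0,2,\dots,2p-2\}$. Then $U_\Gamma$ is Morita equivalent to the Koszul algebra attached to $\{0,2,\dots,2p-2\}$, which is not semisimple. But the LCF would make every Weyl module of $U_\Gamma$ irreducible.
\end{rems}

\section{Q-Koszul structures beyond the Jantzen region}

\emph{In this section we assume that $p>h$ and that the LCF holds for all restricted $p$-regular weights.} This is true for $p$ sufficiently large, depending on $\Phi$ \cite{AJS}. The weight $\omega$ and the ideal $\Gamma$ are arbitrary.

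Write $\lambda\in X^+$ as $\lambda_0+p\lambda_1$, with $\lambda_0$ restricted. Let $V^{(1)}$ be the Frobenius twist of a $G$-module $V$, and put
$$\Delta^p(\lambda)=L(\lambda_0)\otimes\Delta(\lambda_1)^{(1)},\quad\nabla_p(\lambda)=L(\lambda_0)\otimes\nabla(\lambda_1)^{(1)},\quad T^p(\lambda)=L(\lambda_0)\otimes T(\lambda_1)^{(1)}.$$
Let $\mathcal O$ be a complete discrete valuation ring with residue field $k$, whose fraction field $K$ has characteristic $0$ and contains a primitive $p$th root of unity $\zeta$. The Lusztig quantum group at $\zeta$ provides an $\mathcal O$-order $\wB$ with $\wB_k=B=U_\Gamma$, such that $\wB_K$ is the quantum analogue of $B$. Let $L_\zeta(\lambda)$, $\Delta_\zeta(\lambda)$ and $\nabla_\zeta(\lambda)$ be the irreducible, standard and costandard $\wB_K$-modules. The forced graded algebra of \cite{PS2}, \cite{PS4} is
$$\wgr B=k\otimes_{\mathcal O}\bigoplus_{n\geq0}(\wB\cap\rad^n\wB_K)/(\wB\cap\rad^{n+1}\wB_K).$$
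We use the following known facts.
\begin{itemize}
\item[(F1)] The functor $V\mapsto L(\lambda_0)\otimes V^{(1)}$ is an equivalence from $G$--mod onto the category of $G$-modules with all composition factors of the form $L(\lambda_0+p\nu)$. This holds because $\Ext^1_{G_1}(L(\lambda_0),L(\lambda_0))=0$ \cite[II.12.9]{Jan}.
\item[(F2)] The modules $\Delta^p(\lambda)$ and $\nabla_p(\lambda)$ are the reductions $\Delta^{\rm red}(\lambda)$ and $\nabla_{\rm red}(\lambda)$ of the minimal and maximal lattices in $L_\zeta(\lambda)$ \cite[\S2]{PS5}. They are a quotient of $\Delta(\lambda)$ and a submodule of $\nabla(\lambda)$, respectively.
\item[(F3)] For $\lambda,\mu\in X^+_0$, the groups $\Ext^n_G(\Delta^p(\lambda),\nabla(\mu))$ and $\Ext^n_G(\Delta(\mu),\nabla_p(\lambda))$ vanish unless $n\equiv l(\lambda)-l(\mu)$ mod $2$ \cite[Thm.~6.7]{CPS2}.
\end{itemize}
Note also that $l(\lambda_0+p\nu)\equiv l(\lambda)$ mod $2$ if $\nu\in\lambda_1+\Z\Phi$ is dominant. We regard graded modules as objects of $\sK_J$, so that $\Gamma$ can be enlarged freely.

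\begin{lem}\label{tiltingpure}
For every $\lambda\in X^+$, the module $T^p(\lambda)$ has a grading concentrated in grade $0$, and with this grading it is pure.
\end{lem}

\begin{proof}
\emph{Step 1: if $\lambda\in X_0^+$, then $M=T^p(\lambda)$ has a pure grading.} By (F1), $M$ is indecomposable. It has both a $\Delta^p$-filtration and a $\nabla_p$-filtration. By (F3), $\Ext^n_G(M,\nabla(\mu))$ and $\Ext^n_G(\Delta(\mu),M)$ vanish unless $n\equiv l(\lambda)-l(\mu)$. The ungraded form of Lemma \ref{filtration} then gives $\Ext^1_G(M,M)=0$.

Such a module can be graded, by the following standard argument. Its orbit in the variety of $B$-module structures is open, by Voigt's lemma. The orbit is therefore stable under the connected group $\mathbb G_m$, which acts through the grading of $B$. So the stabilizer of $M$ in $GL(M)\times\mathbb G_m$ maps onto $\mathbb G_m$. A cocharacter of the stabilizer with nontrivial projection grades $M$ by $\frac1d\Z$, for some $d>0$. As $M$ is indecomposable, its grades lie in a single coset of $\Z$.

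Shift the grading so that $L(\lambda)$ occurs in grade $0$. Then $0\in\lD M$. All levels of $M$ are even, by the vanishing above and Hypothesis \ref{hyp}(3). So $M$ is pure, by Lemma \ref{purity}(c).

\emph{Step 2: this grading is concentrated in grade $0$.} We use induction on $\lambda$. There are maps $f:T'\to M$ and $g:M\to T''$ with $\operatorname{coker}f=\nabla_p(\lambda)$ and $\ker g=\Delta^p(\lambda)$, where $T'$ and $T''$ are sums of modules $T^p(\lambda_0+p\nu)$, $\nu<\lambda_1$. By Lemma \ref{purity}(b), $f$ and $g$ preserve grades. So $\operatorname{im}f$ and $M/\ker g$ lie in grade $0$. The remaining section $\ker g/(\ker g\cap\operatorname{im}f)$ is $L(\lambda)$, which also lies in grade $0$.

\emph{Step 3: arbitrary weights.} Let $\lambda=x\cdot\omega$ with $x\in W^{(J)}$. By Lemma \ref{filtration}, a graded module in $\sK_\emptyset$ is an iterated extension of objects $\Delta_w\sh m[n]$ with $n\geq0$, and also of objects $\nabla_w\sh m[n]$ with $n\leq0$. By (\ref{push}), the same is true of its image under $\pi_*$. So $\pi_*$ restricts to an exact functor on graded modules. It has the same effect on characters as $T_0^\omega$, since this is true for standard modules. In particular, $\pi_*L(w\cdot0)=0$ unless $w\in W^{(J)}$. In that case $\pi_*L(w\cdot 0)$ is the irreducible quotient of $\Delta_w$, in grade $0$.

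Put $M=\pi_*T^p(x\cdot0)$. It is concentrated in grade $0$. By (\ref{push}), $\lD M\subseteq\Z_{\geq0}$ and $\lN M\subseteq\Z_{\leq0}$. So $M$ is pure, by Lemma \ref{purity}(a).

It remains to identify $M$. We have $x\cdot0=\mu_0+p\lambda_1$ with $\mu_0$ restricted, and $T_0^\omega L(\mu_0+p\nu)\cong L(\lambda_0+p\nu)$ for all dominant $\nu\in\lambda_1+\Z\Phi$. By (F1), $M\cong L(\lambda_0)\otimes V^{(1)}$ with $\ch V=\ch T(\lambda_1)$. In the same way, $\pi_*\Delta^p(\mu_0+p\nu)\cong L(\lambda_0)\otimes V_\nu^{(1)}$ with $\ch V_\nu=\ch\Delta(\nu)$. This module is a quotient of $\Delta(\lambda_0+p\nu)$. So $V_\nu$ has head $L(\nu)$, and $V_\nu\cong\Delta(\nu)$. Hence $V$ has a $\Delta$-filtration. Dually, it has a $\nabla$-filtration. Thus $V\cong T(\lambda_1)$.
\end{proof}

The submodule $\Delta^p(\lambda)$ and the quotient $\nabla_p(\lambda)$ of $T^p(\lambda)$ are now graded modules concentrated in grade $0$.

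\begin{lem}\label{linear}
For every $\lambda\in X^+$, $\lD\Delta^p(\lambda)=\{0\}=\lN\nabla_p(\lambda)$.
\end{lem}

\begin{proof}
We treat $\Delta^p(\lambda)$; the other case is dual. A finite tilting coresolution of $\Delta(\lambda_1)$ exhibits $\Delta^p(\lambda)$ as an iterated extension of objects $T^p(\mu)[-i]$ with $i\geq0$. So $\lD\Delta^p(\lambda)\subseteq\Z_{\geq0}$.

For the opposite inequality, let $V$ be any finite dimensional $G$-module with weights in $\lambda_1+\Z\Phi$, and put $E(V)=L(\lambda_0)\otimes V^{(1)}$. Let ${\rm St}_r$ be the $r$th Steinberg module. For large $r$, the module ${\rm St}_r\otimes V$ is tilting, by the tensor identity and Kempf vanishing. Hence ${\rm St}_r\otimes{\rm St}_r\otimes V$ is a tilting module mapping onto $V$. Passing to a summand, we get an exact sequence $0\to V'\to T\to V\to0$, where $T$ is tilting with weights in $\lambda_1+\Z\Phi$. By Lemma \ref{tiltingpure}, $E(T)$ is pure, and $E(T)$, $E(V)$ and $E(V')$ are concentrated in grade $0$. There are exact sequences
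$$\ext^{n-1}(E(V'),\nabla(\mu)\sh m)\to\ext^n(E(V),\nabla(\mu)\sh m)\to\ext^n(E(T),\nabla(\mu)\sh m).$$
Induction on $n$, for all $V$ at once, shows that the middle term vanishes for $m>n$. Now take $V=\Delta(\lambda_1)$.
\end{proof}

A positively graded QHA $B$ has a quasi-hereditary subalgebra $B_0$, with standard modules $\Delta(\lambda)_0$ and costandard modules $\nabla(\lambda)_0$; see \cite[Prop.~2.7]{AR3}. Following \cite{PS4}, $B$ is called \emph{standard Q-Koszul} if $\ext^n(\Delta(\lambda)_0,\nabla(\mu)\sh m)$ and $\ext^n(\Delta(\mu),\nabla(\lambda)_0\sh m)$ vanish for $m\neq n$. Parts (a) and (b) of the next theorem give Conjecture I of \cite{PS4}, and part (c) gives Conjecture II, for the primes considered here.

\begin{thm}\label{QKoszul}
Assume that $p>h$ and that the LCF holds for all restricted $p$-regular weights. Let $B=U_\Gamma$, for any $\omega$ and $\Gamma$, with the grading of Theorem \ref{grading}.

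(a) $B$ is positively graded and standard Q-Koszul, with $\Delta(\lambda)_0\cong\Delta^{\rm red}(\lambda)$ and $\nabla(\lambda)_0\cong\nabla_{\rm red}(\lambda)$.

(b) $B\cong\wgr B$ as graded algebras.

(c) For $\lambda,\mu\in\Gamma$ and all $n$,
\begin{align*}
\dim\Ext^n_G(\Delta^{\rm red}(\lambda),\nabla(\mu))&=\dim\Ext^n_{\wB_K}(L_\zeta(\lambda),\nabla_\zeta(\mu)),\\
\dim\Ext^n_G(\Delta(\lambda),\nabla_{\rm red}(\mu))&=\dim\Ext^n_{\wB_K}(\Delta_\zeta(\lambda),L_\zeta(\mu)),\\
\dim\Ext^n_G(\Delta^{\rm red}(\lambda),\nabla_{\rm red}(\mu))&=\dim\Ext^n_{\wB_K}(L_\zeta(\lambda),L_\zeta(\mu)).
\end{align*}
\end{thm}

\begin{proof}
(a) As in (\ref{euler}), Lemma \ref{linear} gives $[\Delta^p(\lambda)]\in[\Delta(\lambda)]+\sum_{\mu<\lambda}v\Z[v][\Delta(\mu)]$. Inverting, $[\Delta(\lambda)]\in[\Delta^p(\lambda)]+\sum_{\mu<\lambda}v\Z[v][\Delta^p(\mu)]$. So $\Delta(\lambda)$ lives in grades $\geq0$, and its surjection onto $\Delta^p(\lambda)$ is an isomorphism in grade $0$. Dually, $\nabla(\lambda)$ lives in grades $\leq0$, and $\nabla(\lambda)_0\cong\nabla_p(\lambda)$. By reciprocity, $B$ is positively graded. The rest of (a) is Lemma \ref{linear} together with (F2). By Lemma \ref{purity}(b), we also have
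\begin{equation}\label{diagonal}
\ext^n(\Delta^p(\lambda),\nabla_p(\mu)\sh m)=0\quad\text{for }m\neq n.
\end{equation}

(c) By (a), (\ref{diagonal}) and Hypothesis \ref{hyp}(3), each group on the left vanishes unless $n\equiv l(\lambda)-l(\mu)$. The modules involved are reductions of $\wB$-lattices in the modules on the right. Torsion in an Ext-group between these lattices would give nonzero Ext-groups over $B$ in two consecutive degrees. So there is no torsion, and the dimensions agree.

(b) Put $\fn=\wB\cap\rad\wB_K$. We first show that the image of $\fn$ in $B$ is $B_{\geq1}$. By (a), $\bigoplus_{\lambda\in\Gamma}T^p(\lambda)$ is a full tilting module for $B_0$. So its annihilator in $B$ is $B_{\geq1}$. The modules $L(\lambda_0)$ and $T(\lambda_1)$ lift to lattices for the quantum group and for $G_{\mathcal O}$, respectively. Using the quantum Frobenius map, $T^p(\lambda)$ therefore lifts to a lattice in a completely reducible $\wB_K$-module. Hence the image of $\fn$ lies in $B_{\geq1}$. Both have codimension $\sum_{\lambda\in\Gamma}(\dim L_\zeta(\lambda))^2$ in $B$, so they are equal.

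Next, let $V$ be a right $B_0$-module, placed in grade $0$. The grade $m$ part of $\Tor_i^B(V,B_0)$ is dual to $\ext^i(B_0,V^*\sh m)$. Resolve $V^*$ by injective $B_0$-modules and apply (\ref{diagonal}). This shows that $\Tor^B_i(V,B_0)$ lives in grades $\leq i$. So, for $n\geq1$,
$$\Tor_i^B(B_{\geq n},B_0)\cong\Tor_{i+1}^B(B/B_{\geq n},B_0)$$
lives in grades $\leq n+i$. For $i=0$ it clearly lives in grades $\geq n$. For $i=1$ it lives in grades $\geq n+1$, being a subspace of $B_{\geq n}\otimes_BB_{\geq1}$. Thus
\begin{equation}\label{tor}
\Tor_i^B(B_{\geq n},B_0)\text{ is concentrated in grade }n+i,\quad i=0,1.
\end{equation}
The case $i=0$ says that $B_{\geq n}B_{\geq1}=B_{\geq n+1}$. So $\fn^n$ has image $B_{\geq n}$ in $B$.

We now prove that $\wB/\fn^n$ is torsion-free, by induction on $n$. The case $n=1$ is clear. Write $1=e_0+e_1$ in $B_0$, where the idempotent $e_a$ acts as $1$ on those $L(\lambda)$ with $l(\lambda)\equiv a$ mod $2$, and as $0$ on the others. By Hypothesis \ref{hyp}(3), $e_aB_me_b=0$ unless $m\equiv a+b$. Lift these idempotents to $\wB$.

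Let $P_\bullet$ be a projective resolution of the right $\wB$-module $e_a\fn^n$, and put $Q_\bullet=P_\bullet\otimes_{\wB}(\wB/\fn)e_b$. This is a complex of free $\mathcal O$-modules of finite rank. By induction, $k\otimes\fn^n\cong B_{\geq n}$. So
$$H_0(Q_\bullet)=e_a(\fn^n/\fn^{n+1})e_b,\qquad H_i(k\otimes Q_\bullet)=e_a\Tor_i^B(B_{\geq n},B_0)e_b.$$
By (\ref{tor}) and parity, either $H_0(k\otimes Q_\bullet)$ or $H_1(k\otimes Q_\bullet)$ vanishes. Torsion in $H_0(Q_\bullet)$ would make both nonzero. So $\fn^n/\fn^{n+1}$ is torsion-free, which completes the induction.

It follows that $\fn^n=\wB\cap\rad^n\wB_K$ for all $n$. Therefore $\wgr B\cong\bigoplus_nB_{\geq n}/B_{\geq n+1}\cong B$.
\end{proof}

\end{document}
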